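\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\one}{\mathbf 1}
\newcommand{\En}{\mathcal E_n}
\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{First passage sets of the 2D Gaussian free field: convergence via a comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aru, Lupu and Sep\'ulveda proved that the first passage sets (FPS) of the metric graph Gaussian free field (GFF) converge to those of the continuum GFF. They identify the limit by a uniqueness theorem that rests on SLE$_4$-type level lines in multiply connected domains. We give a short direct proof of the convergence. We identify the limit by a comparison principle for local sets, obtained by stopping a single planar Brownian motion, and we control the fields near rough boundaries by one Poincar\'e inequality. Uniqueness, measurability and monotonicity of the FPS are consequences of the argument, and the boundary condition may be any bounded harmonic function.
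\end{abstract}

\subjclass[2020]{60G15; 60G60; 60J65}
\keywords{first passage set; Gaussian free field; local set; metric graph}

\maketitle

\section{Introduction}

In this article, we revisit the scaling limit of the first passage sets (FPS) of the two-dimensional Gaussian free field (GFF).

On a metric graph the GFF is a continuous function \cite{Lupu}. Its FPS of level $-a$, introduced by Lupu and Werner \cite{LW}, is the part of the set $\{\text{field}\geq -a\}$ that is connected to the boundary. The continuum GFF has no pointwise values, and Aru, Lupu and Sep\'ulveda \cite{ALS1} defined its FPS as a local set, in the sense of Schramm and Sheffield \cite{SS}, subject to sign conditions.

The main result of \cite{ALS2} links the two objects: \emph{the metric graph GFF and its FPS converge jointly to the continuum GFF and its FPS, the sets converging in the Hausdorff distance}. We reprove it as Theorem \ref{main}. It has since been used as an input in, for example, \cite{ALS3,AL,KPS}, and we know of no proof other than the original one.

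That proof has three parts. Subsequential limits are shown to be local sets, using Beurling estimates and the discrete potential theory of \cite{CS}. Their harmonic functions are then examined near the boundary of the domain, in order to check the axioms of the FPS. Finally, the limit is identified by the uniqueness and measurability theorem of \cite{ALS1}. This last input is the deep one. It is proved by building the FPS from level lines and comparing any other candidate with these curves, following \cite{ASW}. It therefore needs the coupling of the GFF with SLE$_4(\rho)$ and its extension to multiply connected domains.

We also argue by compactness, but we use neither that theorem nor level lines, and we never look at boundary values on the boundary of the domain. We prove instead the following principle (Proposition \ref{comparison}): \emph{if the field is non-negative on a local set $B$, and the harmonic function of a local set $A$ is non-positive, then $B\subseteq A$}. The difficulty in such a statement lies where $A$ and $B$ meet, since the usual results on the boundary values of a union of local sets (\cite[Lemma 3.11]{SS}, \cite[Section 3]{MS}) do not cover arbitrary intersections. We get around it by stopping a Brownian motion when it comes within $3\eps$ of $A$ or within $\eps$ of $B$. The unequal distances settle all ties in favour of $A$, and the zero boundary fields, averaged around the stopping point, tend weakly to zero.

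Several ingredients are borrowed. The compactness scheme, and the use of measurability to get convergence in probability, follow \cite{SS,ALS2}. Lemma \ref{union} is a form of \cite[Lemma 3.10]{SS}; see also \cite{WP}. The last step of the comparison, where a non-negative centred field is forced to vanish, comes from the proof of \cite[Proposition 4.5]{ALS1}. Lemma \ref{poincare} uses the Courant--Lebesgue choice of a contour, identity \eqref{cacc} is Caccioppoli's, and Lemma \ref{domains} is a lattice version of a theorem of \v{S}ver\'ak \cite{Sv}. All of these are proved below. Apart from textbook facts, the argument uses only the strong Markov property of the metric graph GFF. The existence of the continuum FPS \cite{ALS1} serves only to give the limit its name.

Sections \ref{SecMetric} and \ref{SecCont} contain the preliminaries on the metric graph and in the continuum. The comparison principle is proved in Section \ref{SecComp}, and the convergence in Section \ref{SecConv}.

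\section{Preliminaries on the metric graph}\label{SecMetric}

We first fix the setting, which is that of \cite[Section 4]{ALS2}. We then prove a Poincar\'e inequality and recall the Markov decomposition along the FPS.

\subsection{Set-up}\label{setup}

Let $Q=[-R,R]^2$. Let $D_n,\Omega\subseteq Q$ be open subsets of $\C$ such that $\C\setminus D_n$ has at most $N$ connected components for all $n$, and $Q\setminus D_n\to Q\setminus\Omega$ in the Hausdorff distance. Fix a connected component $D$ of $\Omega$. As always in \cite{ALS1,ALS2}, the set $D^c=\C\setminus D$ has finitely many components, none of which is a point. Each compact subset of $D$ lies in $D_n$ for large $n$. We write $(\cdot,\cdot)$ for the $L^2$ or distributional pairing, $\Lambda(x,r)=x+[-r,r]^2$, and $c$ for constants that may change from line to line.

Put $\eta=2^{-n}$. Let $\widetilde\Z_n$ be the union of the closed edges of $\eta\Z^2$, and let $\widetilde D_n=\widetilde\Z_n\cap D_n$. The energy of a continuous function $F$ on $\widetilde\Z_n$ is
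\[
\En(F)=\eta\int_{\widetilde\Z_n}(F')^2\,ds .
\]
We write $\En(\cdot,\cdot)$ for the bilinear form and $\En(F;S)$ for the contribution of a set $S$. For a compact set $K$ with $Q\setminus D_n\subseteq K\subseteq Q$, let $\HH^n_K$ be the Hilbert space of functions of finite energy that vanish on $K$ and outside $Q$.

Let $\overline F$ be the extension of $F$ that is harmonic in each face. For a face $S$,
\begin{equation}\label{face}
(\operatorname{osc}_S\overline F)^2+\int_S|\nabla\overline F|^2\leq c\,\En(F;\partial S).
\end{equation}
For the first term, use Cauchy--Schwarz and the maximum principle. For the second, subtract a constant so that $F$ vanishes at a corner. Then $\overline F$ has no more energy than the extension that vanishes at the centre of $S$ and is linear along rays.

In \cite{ALS2}, a function is instead extended harmonically from the closure of $\widetilde D_n$ to $Q$, with zero values on $\partial Q$. We denote this extension by $\widehat F$. It equals $\overline F$ on each face whose boundary lies in $D_n$, and hence on any compact subset of $D$ for large $n$. A function $F\in\HH^n_K$ has a zero on the boundary of every other face, so $|\widehat F|\leq c\,\En(F)^{1/2}$ on those faces by \eqref{face} and the maximum principle. Together with the usual Poincar\'e inequality, this gives
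\begin{equation}\label{ext}
\|\overline F\|_{H^1(\C)}^2+\|\widehat F\|_{L^2(Q)}^2\leq c\,\En(F),\qquad F\in\HH^n_K.
\end{equation}

Finally, if $\En(F_n)$ is bounded and $\overline F_n\to F$ in $L^2$, then
\begin{equation}\label{consistent}
\En(F_n,g)\to(F,-\Delta g)\qquad\text{for all } g\in C_c^\infty(\C).
\end{equation}
Indeed, $g$ differs from its edgewise affine interpolation by a function of energy $O(\eta^2)$. Summation by parts and Taylor's formula thus give $\En(F_n,g)=-\eta^2\sum_{x\in\eta\Z^2}F_n(x)\Delta g(x)+o(1)$, and by \eqref{face} this is $(\overline F_n,-\Delta g)+o(1)$.

\subsection{A Poincar\'e inequality}

\begin{lemma}\label{poincare}
Let $r\geq2\eta$, and let $L\subseteq\C$ be a connected set that meets both $\Lambda(x,r)$ and the complement of $\Lambda(x,4r)$. If $F$ vanishes on $L\cap\widetilde\Z_n$, then
\[
\int_{\Lambda(x,r)}\overline F^{\,2}\leq c\,r^2\,\En(F;\Lambda(x,4r)).
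\]
\end{lemma}

\begin{proof}
Let $e=\En(F;\Lambda(x,4r))$, and let $x'$ be a vertex nearest to $x$. There are at least $r/(2\eta)$ disjoint lattice contours $\partial\Lambda(x',t)$ with $2r\leq t\leq3r$. So one of them, $\gamma$, satisfies $\int_\gamma(F')^2\leq2e/r$. Since $\gamma$ meets $L$ and has length at most $24r$, we get $\sup_\gamma F^2\leq48e$. Integrating along horizontal lines in the square $S\supseteq\Lambda(x,r)$ bounded by $\gamma$, and using \eqref{face},
\[
\int_S\overline F^{\,2}\leq c\,r^2\Big(\sup_\gamma F^2+\int_S|\nabla\overline F|^2\Big)\leq c\,r^2e.\qedhere
\]
\end{proof}

\subsection{First passage sets on the metric graph}\label{dFPS}

The \emph{metric graph GFF off $K$} is the continuous centred Gaussian field $\Gamma$ with Cameron--Martin space $\HH^n_K$. It is the discrete GFF interpolated by Brownian bridges along the edges. By \eqref{ext},
\begin{equation}\label{var}
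G^n_K(f):=\operatorname{Var}(\widehat\Gamma,f)=\sup\{(\widehat F,f)^2:F\in\HH^n_K,\ \En(F)\leq1\}\leq c\|f\|^2_{L^2(Q)}.
\end{equation}
Let $\phi_n$ be this field for $K=Q\setminus D_n$. Let $u_n$ be harmonic on $\widetilde D_n$, with $|u_n|\leq M$. The FPS $\widetilde\A^{u_n}_{-a}$ consists of $\partial\widetilde D_n$ and of the points joined to it by a path on which $\phi_n+u_n\geq-a$. It depends only on $\phi_n+u_n+a$, so we may take $a=0$. We write
\[
A_n=\widetilde\A^{u_n}_0,\qquad K_n=A_n\cup(Q\setminus D_n).
\]

The strong Markov property \cite{Lupu,LW}, applied in each component of $\widetilde D_n$, states that
\begin{equation}\label{markov}
\phi_n+u_n=\psi_n+\Gamma_n,
\end{equation}
where $\psi_n$ equals $\phi_n+u_n$ on $A_n$ and is harmonic on $\widetilde D_n\setminus A_n$, and where, given $(K_n,\psi_n)$, the field $\Gamma_n$ is a metric graph GFF off $K_n$.

At a boundary point of a component of $\widetilde D_n\setminus A_n$, the field $\phi_n+u_n$ cannot be positive, since $A_n$ would then extend further. It equals $0$ if the point is in $D_n$, and $u_n$ otherwise. Hence
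\begin{equation}\label{signs}
\psi_n\geq0\ \text{ on }A_n\cap D_n,\qquad-M\leq\psi_n\leq0\ \text{ on }\widetilde D_n\setminus A_n.
\end{equation}

\section{Continuum preliminaries}\label{SecCont}

Here we recall the GFF and its local sets, and isolate the two properties of the FPS that matter for us.

\subsection{The GFF outside a set attached to the boundary}

A compact set $A$ with $\partial D\subseteq A\subseteq\overline D$ is \emph{attached} if every component of $A\cup D^c$ meets $D^c$. The diameters of these components are then bounded below in terms of $D$ only. The union of two attached sets is attached.

Let $\HH_A=H^1_0(D\setminus A)$, with norm $\|\nabla F\|_{L^2}$ and with functions extended by zero. A GFF in $D\setminus A$ is a random distribution $\Gamma=\sum_j\xi_jg_j$, where $(g_j)$ is an orthonormal basis of $\HH_A$ and the $\xi_j$ are independent standard Gaussians. To choose the basis measurably in $A$, fix a countable dense family of test functions, and apply Gram--Schmidt to those supported in $D\setminus A$. We have
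\[
G_A(f):=\operatorname{Var}(\Gamma,f)=\sup\{(F,f)^2:F\in\HH_A,\ \|\nabla F\|_{L^2}\leq1\}.
\]

Fix a smooth radial probability density $\rho$ with compact support in the open unit disc. Put $\rho^x_\eps=\eps^{-2}\rho((\cdot-x)/\eps)$, and write $F_\eps(x)=(F,\rho^x_\eps)$ for any distribution $F$.

The proof of Lemma \ref{poincare} also applies to $F\in C_c^\infty(D\setminus A)$, with the Dirichlet integral in place of $\En$: one averages over all the contours $\partial\Lambda(x,t)$, $2r\leq t\leq3r$. Take $r=3\eps$ and use Cauchy--Schwarz and density. For $A$ attached and $\eps$ small in terms of $D$, this gives
\begin{equation}\label{avg}
F_\eps(x)^2\leq c\int_{\Lambda(x,12\eps)}|\nabla F|^2\qquad\text{if }F\in\HH_A\text{ and }d(x,A)\leq3\eps.
\end{equation}
Thus $G_A(\rho^x_\eps)\leq c$ for such $x$, and for fixed $F$ we have $F_\eps(x)\to0$ uniformly over such $x$. In contrast, $G_A(\rho^x_\eps)\to\infty$ locally uniformly in $x\in D\setminus A$, because the Green's function diverges on the diagonal.

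\begin{lemma}[Zero boundary values]\label{zero}
Let $\G$ be a $\sigma$-field and $A$ a $\G$-measurable attached set. Suppose that, given $\G$, the field $\Gamma$ is a GFF in $D\setminus A$. Let $x_\eps$ be $\G$-measurable points with $d(x_\eps,A)\leq3\eps$. Then, as $\eps\to0$, the variables $\Gamma_\eps(x_\eps)$ stay bounded in $L^2(\P)$ and tend weakly to $0$ in $L^2(\P)$.
\end{lemma}

\begin{proof}
The bound follows from \eqref{avg}. For $Z\in L^2(\P)$, put $F=\sum_j\E[Z\xi_j\mid\G]\,g_j$. By Bessel's inequality, $F\in\HH_A$ and $\|\nabla F\|^2_{L^2}\leq\E[Z^2\mid\G]$. So $\E[Z\,\Gamma_\eps(x_\eps)]=\E[F_\eps(x_\eps)]\to0$, by \eqref{avg} and dominated convergence.
\end{proof}

\subsection{Local sets}

Let $\Phi$ be a GFF in $D$. A random compact set $A\subseteq\overline D$ is \emph{local} if there is a decomposition $\Phi=\Phi_A+\Phi^A$ such that $\Phi_A$ is harmonic in $D\setminus A$ and, given $(A,\Phi_A)$, the field $\Phi^A$ is a GFF in $D\setminus A$.

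\begin{lemma}[Unions]\label{union}
Let $A$ and $B$ be local sets that are conditionally independent given $\Phi$, and let $C=A\cup B$. There is a field $\Phi^C$ which, given $(A,B)$, is a GFF in $D\setminus C$, and such that $\Phi-\Phi^C$ is harmonic in $D\setminus C$.
\end{lemma}

\begin{proof}
Put $W(g)=(\Phi,-\Delta g)$. For an open set $V\Subset D$, let $\Gamma_V$ be the projection of $\Phi$ on $H^1_0(V)$. It is independent of $\Phi-\Gamma_V$, and carries the same information as $(W(g))_{g\in C_c^\infty(V)}$.

On the event $\{A\cap\overline V=\emptyset\}$, the field $\Phi_A$ is harmonic in $V$, so $\Gamma_V$ is also the projection of $\Phi^A$. Conditionally on this event, $\Gamma_V$ therefore keeps its law and is independent of $(A,\Phi-\Gamma_V)$. Hence $\P(A\in\mathcal S\mid\Phi)$ is a function of $\Phi-\Gamma_V$, for any Borel family $\mathcal S$ of compact sets avoiding $\overline V$. The same holds for $B$ and a second such family $\mathcal S'$, and hence for the product $\P(A\in\mathcal S,B\in\mathcal S'\mid\Phi)$. So the event $\{A\in\mathcal S,B\in\mathcal S'\}$ is independent of $\Gamma_V$.

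Let $V$ run over finite unions of rational discs. We find that, given $(A,B)$, the process $(W(g))_{g\in C_c^\infty(D\setminus C)}$ is centred Gaussian with covariance $\int\nabla g\cdot\nabla g'$. Set $\Phi^C=\sum_jW(g_j)g_j$, with $(g_j)$ the basis of $H^1_0(D\setminus C)$ chosen above. Then $(\Phi-\Phi^C,\Delta g)=0$ for all $g\in C_c^\infty(D\setminus C)$, and Weyl's lemma gives harmonicity.
\end{proof}

\subsection{First passage sets in the continuum}

Let $u$ be a bounded harmonic function on $D$. For a local set $A$, write $\Psi_A=\Phi_A+u$. The following is the continuum form of \eqref{signs}; the inequalities are between distributions.

\begin{defn}\label{passage}
A \emph{passage set} of $\Phi+u$ is an attached local set $A$ such that, for some constant $M$, almost surely:
\begin{itemize}
\item[$(-)$] $\Psi_A\leq0$ on $D\setminus A$;
\item[$(+)$] $\Psi_A\geq-M$ on $D$, and for each open $V\Subset D$ there is $F\in\HH_A$ with $\Psi_A\geq F$ on $V$.
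\end{itemize}
\end{defn}

The FPS $\A^u_{-a}=\A^{u+a}_0$ of \cite{ALS1} is defined by a longer list of conditions, recalled in \cite[Definition 3.3]{ALS2}. We need only the following part of it. Let $A=\A^u_0$ and $M=\sup|u|$, and let $h_A$ be the function equal to $\Phi_A$ on $D\setminus A$ and to $0$ on $A$. Then $A$ is an attached\footnote{The set constructed in \cite{ALS1} is grown from $\partial D$ along curves, so it is attached, and we regard this as part of the definition. Some such convention is necessary: for $u\geq0$, adding an independent point preserves all the other conditions.} local set, and:
\begin{enumerate}
\item in each component $O$ of $D\setminus A$, we have $-M\leq h_A+u\leq0$, and $h_A+u$ tends to $0$ on $\partial O\cap D$;
\item $\Phi_A-h_A\geq0$.
\end{enumerate}
The lower bound in (1) follows from the third condition of that definition and the minimum principle.

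\begin{lemma}\label{FPSpassage}
The set $A=\A^u_0$ is a passage set of $\Phi+u$.
\end{lemma}

\begin{proof}
Property $(-)$ is part of (1). Next, fix $x\in D$. The variable $(\Phi_A)_\eps(x)$ is centred and at least $-2M$, so it is bounded in $L^1(\P)$. By \eqref{avg}, $\E[|\Phi_\eps(x)|\one_{x\in A}]$ is then bounded too. Since $|\Phi_\eps(x)|\to\infty$ in probability, $\P(x\in A)=0$. So $A\cap D$ has zero area, and (2) reads $\Psi_A\geq-v$, where $v=-(h_A+u)\one_{D\setminus A}\in[0,M]$.

It remains to check that $\chi v\in\HH_A$ for all $\chi\in C_c^\infty(D)$. Let $q=(v-t)^+\one_O$, with $t>0$ and $O$ as in (1). Then $\chi q$ has compact support in $O$. In the identity
\begin{equation}\label{cacc}
|\nabla(\chi q)|^2=\nabla q\cdot\nabla(\chi^2q)+q^2|\nabla\chi|^2,
\end{equation}
the first term on the right equals $\nabla v\cdot\nabla(\chi^2q)$, which integrates to zero by harmonicity. Thus $\int|\nabla(\chi q)|^2\leq M^2\int_O|\nabla\chi|^2$. Now sum over $O$ and let $t\to0$.
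\end{proof}

\section{A comparison principle for local sets}\label{SecComp}

This section contains the main step of the proof, from which we deduce that passage sets are unique.

\begin{prop}[Comparison]\label{comparison}
Let $A$ and $B$ be attached local sets that are conditionally independent given $\Phi$. If $A$ satisfies $(-)$ and $B$ satisfies $(+)$, then $B\subseteq A$ almost surely.
\end{prop}

\begin{proof}
Take $C=A\cup B$ and $\Phi^C$ from Lemma \ref{union}. The field $H=\Phi^A-\Phi^C$ is centred, and harmonic in $D\setminus C$. We will show that it is non-negative.

Fix a probability density $f\in C_c^\infty(D)$. Let $X$ be a planar Brownian motion with initial density $f$, independent of everything else, and let $\tau_A,\tau_B$ be its hitting times of $A,B$. Let $\eps<d(\operatorname{supp}f,\partial D)$ decrease to $0$ along a sequence, and put
\[
S=\inf\{t\geq0:d(X_t,A)\leq3\eps\},\qquad T=\inf\{t\geq0:d(X_t,B)\leq\eps\},
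\]
\[
E_\eps=\{T<S\},\qquad E=\{\tau_B<\tau_A\}.
\]
Note that $S\uparrow\tau_A$ and $T\uparrow\tau_B$.

\smallskip
\emph{Step 1: $\one_{E_\eps}\to\one_E$ almost surely.}
Condition on $(A,B)$, and let $(\mathcal F_t)$ be the filtration of $X$. On $E$, we have $T\leq\tau_B<S$ for small $\eps$.

Conversely, on $E_\eps$ the disc of radius $3\eps$ around $X_T$ avoids $A$, and so lies in $D$. Since $B$ is attached, it crosses the annulus of radii $\eps$ and $3\eps$ around $X_T$. With a universal probability $p>0$, the Brownian motion makes a loop around this annulus before leaving the disc. It then hits $B$ before $A$. Therefore
\[
\P(E\mid\mathcal F_{S\wedge T})\geq p\,\one_{E_\eps}.
\]
The event $E=\{\lim_\eps X_{S\wedge T}\notin A\}$ belongs to $\bigvee_\eps\mathcal F_{S\wedge T}$. By L\'evy's zero--one law, the left side tends to $\one_E$. So outside $E$, the event $E_\eps$ fails for small $\eps$.

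\smallskip
\emph{Step 2: $(H,f)\geq0$ almost surely.}
Let $Z=\one_{(H,f)<0}$. Before time $S\wedge T$, the path stays at distance more than $\eps$ from $C$, where the smooth function $H_\eps$ is harmonic. Optional stopping, conditionally on the fields and sets, gives
\begin{equation}\label{stop}
\E[Z\,(H_\eps,f)]=\E[Z\,H_\eps(X_{S\wedge T})].
\end{equation}
We have $\Phi^A=\Phi^B+\Psi_B-\Psi_A$, and $(\Psi_A)_\eps(X_T)\leq0$ on $E_\eps$ by $(-)$. Hence
\[
H_\eps(X_{S\wedge T})\geq\one_{E_\eps^c}\,\Phi^A_\eps(X_S)+\one_{E_\eps}\,\Phi^B_\eps(X_T)-\Phi^C_\eps(X_{S\wedge T})+\one_{E_\eps}\,(\Psi_B)_\eps(X_T).
\]
Multiply by $Z$ and take expectations.

Apply Lemma \ref{zero} with $\G=\sigma(A,X)$, $\sigma(B,X)$ and $\sigma(A,B,X)$ respectively. It shows that $\Phi^A_\eps(X_S)$, $\Phi^B_\eps(X_T)$ and $\Phi^C_\eps(X_{S\wedge T})$ are bounded and tend weakly to $0$ in $L^2(\P)$. Their factors $Z\one_{E_\eps^c}$, $Z\one_{E_\eps}$ and $Z$ converge strongly, by Step 1. So the first three terms contribute $o(1)$.

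The last term is at least $-M$. Outside $E$ it vanishes for small $\eps$. On $E$ we have $X_T\to X_{\tau_B}\in D$, so $(+)$ provides $F\in\HH_B$ with $(\Psi_B)_\eps(X_T)\geq F_\eps(X_T)$ for small $\eps$, and $F_\eps(X_T)\to0$ by \eqref{avg}. By Fatou's lemma, the lower limit of its contribution is non-negative.

Since $(H_\eps,f)=(H,f_\eps)\to(H,f)$ in $L^2(\P)$, we obtain $\E[Z\,(H,f)]\geq0$ from \eqref{stop}. This proves the claim.

\smallskip
\emph{Step 3: conclusion.}
The variable $(H,f)$ is non-negative and centred, so $(\Phi^A,f)=(\Phi^C,f)$ almost surely. Taking second moments gives $\E[G_A(f)]=\E[G_C(f)]$. As $G_C\leq G_A$, we get $G_A(f)=G_C(f)$ almost surely. This holds simultaneously for all $f=\rho^x_\eps$ supported in $D$ with $x$ and $\eps$ rational.

Suppose that $y\in B\setminus A$, and take such $x,\eps$ with $|x-y|\leq\eps\to0$. Then $G_A(\rho^x_\eps)\to\infty$, whereas $G_C(\rho^x_\eps)\leq c$ by \eqref{avg}. This is a contradiction.
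\end{proof}

\begin{cor}[Uniqueness and measurability]\label{unique}
There is a measurable map $\mathbf A^u$ such that every passage set of $\Phi+u$ is almost surely equal to $\mathbf A^u(\Phi)$.
\end{cor}

\begin{proof}
Take two couplings of $\Phi$ with a passage set, possibly the same one, and sample the two sets independently given $\Phi$. By Proposition \ref{comparison}, each contains the other. So their conditional laws given $\Phi$ are one and the same point mass.
\end{proof}

\begin{rem}
Property $(+)$ is preserved when $u$ increases. So Proposition \ref{comparison} also gives the monotonicity of the FPS in the boundary condition and in the level.
\end{rem}

\section{Convergence of first passage sets}\label{SecConv}

We now state and prove the convergence, in the setting of Section \ref{setup}. Sets carry the Hausdorff distance. Fields live in $H^{-s}(Q)$ for a fixed $s>1$, with squared norm $\sum_k\lambda_k^{-s}(\cdot,e_k)^2$, where $(\lambda_k,e_k)$ are the Dirichlet eigenvalues and eigenfunctions of $Q$.

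\begin{thm}[{\cite[Proposition 4.7]{ALS2}}]\label{main}
Let $a\in\R$. Let $u_n$ be uniformly bounded harmonic functions on $\widetilde D_n$ that converge, uniformly on compact subsets of $D$, to a harmonic function $u$ with piecewise constant boundary values. Then
\[
\big(\one_D\widehat\phi_n,\ (\widetilde\A^{u_n}_{-a}\cap D)\cup\partial D\big)\longrightarrow(\Phi,\A^u_{-a})\quad\text{in law},
\]
where $\Phi$ is a GFF in $D$ and $\A^u_{-a}$ is its FPS. If the fields are coupled so that $(\widehat\phi_n,f)\to(\Phi,f)$ in probability for every $f\in C_c^\infty(D)$, then the convergence holds in probability.

Both statements remain true for an arbitrary bounded harmonic $u$, with $\A^u_{-a}$ replaced by the unique passage set of $\Phi+u+a$.
\end{thm}

Adding $a$ to $u_n$ and $u$, we assume that $a=0$, and use the notation of Section \ref{dFPS}. We need two lemmas. The first is deterministic, and the second uses it to show that subsequential limits are passage sets.

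\begin{lemma}\label{domains}
Let $K_n$ be compact sets with $Q\setminus D_n\subseteq K_n\subseteq Q$, all of whose components meet $Q\setminus D_n$. Suppose that $K_n\to K$, and let $A=K\cap\overline D$. Then:
\begin{enumerate}
\item $A$ is attached.
\item If $F_n\in\HH^n_{K_n}$ have bounded energy, then a subsequence of $\overline F_n$ converges in $L^2$ to a function $F$ with $\one_DF\in\HH_A$.
\item $G^n_{K_n}(f)\to G_A(f)$ for all $f\in L^2(D)$, extended by zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $Q\setminus D_n$ is a retract of $\C\setminus D_n$, so $K_n$ has at most $N$ components. Along a subsequence, they converge to finitely many connected compact sets $L_i$. These cover $K$, and each meets $Q\setminus\Omega\subseteq D^c$. As $\partial D\subseteq Q\setminus\Omega\subseteq K$, the set $A$ is attached.

(2) By \eqref{ext} and Rellich's theorem, along a further subsequence $\overline F_n\to F$ in $L^2$, with $F\in H^1(\C)$. Since $\partial D$ has no isolated point, $A$ is covered by those $L_i$ that are not single points. So for every small $r$ and every $x\in A$, Lemma \ref{poincare} applies to $F_n$ for large $n$, with $L$ a component of $K_n$. Sum over a maximal $r/2$-separated set of points $x\in A$, and let $n\to\infty$. The squares $\Lambda(x,4r)$ have bounded overlap, so
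\[
\int_{\{d(\cdot,A)\leq r/2\}}F^2\leq c\,r^2\sup_n\En(F_n).
\]
Let $\theta_r=\min\{1,(4d(\cdot,A)/r-1)^+\}$. The functions $\theta_r\one_DF$ have compact support in $D\setminus A$. By the last display, they are bounded in $\HH_A$ and converge to $\one_DF$ in $L^2$ as $r\to0$. Thus $\one_DF\in\HH_A$.

(3) By \eqref{var} and density, we may take $f\in C_c^\infty(D)$. Define $F_n\in\HH^n_{K_n}$ by $\En(F_n,g)=(\overline g,f)$ for all $g\in\HH^n_{K_n}$. For large $n$ we have $G^n_{K_n}(f)=\En(F_n)=(\overline F_n,f)$, and this is bounded. From any subsequence, extract a limit $F$ as in (2). Every $g\in C_c^\infty(D\setminus A)$ restricts to an element of $\HH^n_{K_n}$ for large $n$, so $(F,-\Delta g)=(g,f)$ by \eqref{consistent}. Thus $\one_DF$ represents the functional $(\cdot,f)$ on $\HH_A$, and $(\overline F_n,f)\to(F,f)=G_A(f)$.
\end{proof}

\begin{lemma}\label{limits}
The pairs $(\one_D\widehat\phi_n,(A_n\cap D)\cup\partial D)$ are tight. In any subsequential limit $(\Phi,A)$, the field $\Phi$ is a GFF in $D$ and $A$ is a passage set of $\Phi+u$.
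\end{lemma}

\begin{proof}
\emph{Tightness.} By \eqref{var}, the expected squared $H^{-t}(Q)$ norms of $\one_D\widehat\phi_n$ and $\one_D\widehat\Gamma_n$ are at most $c\sum_k\lambda_k^{-t}$, which is finite for $t>1$. Taking $1<t<s$ gives tightness in $H^{-s}(Q)$. The non-empty compact subsets of $Q$ form a compact space. After extraction, Skorokhod's theorem lets us assume that
\[
(\one_D\widehat\phi_n,\one_D\widehat\Gamma_n,K_n)\to(\Phi,\Gamma,K)\quad\text{almost surely}.
\]
The sets $A_n$ and $K_n$ agree on each compact subset of $D$ for large $n$. So $(A_n\cap D)\cup\partial D$ converges to $A=K\cap\overline D$, which is attached by Lemma \ref{domains}(1).

\smallskip
\emph{Conditional law.} Lemma \ref{domains}(3), applied to the sets $Q\setminus D_n$, shows that $\Phi$ is a GFF in $D$. Let $f$ be a finite linear combination of the $e_k$, and $Y$ a bounded continuous functional. By \eqref{markov},
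\[
\E\Big[e^{i(\one_D\widehat\Gamma_n,f)}\,Y\big(K_n,\one_D(\widehat\phi_n-\widehat\Gamma_n)\big)\Big]
=\E\Big[e^{-G^n_{K_n}(\one_Df)/2}\,Y\big(K_n,\one_D(\widehat\phi_n-\widehat\Gamma_n)\big)\Big].
\]
Put $\Phi_A=\Phi-\Gamma$, and let $n\to\infty$ using Lemma \ref{domains}(3). We find that, given $(K,\Phi_A)$, the field $\Gamma$ is a GFF in $D\setminus A$.

\smallskip
\emph{Signs and harmonicity.} We argue for a fixed realization. By \eqref{markov}, $\overline\psi_n\to\Psi_A$ as distributions on $D$. Let $V\Subset D$ be open, and let $\chi\in C_c^\infty(D)$ take values in $[0,1]$ and equal $1$ near $\overline V$.

By \eqref{signs}, the function $q_n=\min(\psi_n,0)$ takes values in $[-M,0]$ and vanishes on $A_n\cap D_n$. On $\widetilde D_n\setminus A_n$ it equals $\psi_n$, and so is harmonic. For large $n$ we therefore have $F_n:=\chi q_n\in\HH^n_{K_n}$ and $\En(q_n,\chi^2q_n)=0$. Identity \eqref{cacc}, applied along the edges, gives $\En(F_n)\leq M^2\En(\chi)$, which is bounded. Let $F$ be a limit given by Lemma \ref{domains}(2). Then $\one_DF\in\HH_A$ and $-M\leq F\leq0$.

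For large $n$ we have $\overline\psi_n\geq\overline F_n$ on $V$, with equality on any given compact subset of $V\setminus A$. Hence
\[
\Psi_A\geq F\ \text{ on }V,\qquad\Psi_A=F\ \text{ on }V\setminus A.
\]
As $V$ is arbitrary, this proves $(+)$ and $(-)$. Finally, for $g\in C_c^\infty(V\setminus A)$ we have $\En(F_n,g)=0$ for large $n$, so $(F,\Delta g)=0$ by \eqref{consistent}. Thus $\Phi_A$ is harmonic in $D\setminus A$, and $A$ is local.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{limits} and Corollary \ref{unique}, the pairs $P_n=(\one_D\widehat\phi_n,(A_n\cap D)\cup\partial D)$ converge in law to $P=(\Phi,\mathbf A^u(\Phi))$. When $u$ has piecewise constant boundary values, $\mathbf A^u(\Phi)=\A^u_0$ by Lemma \ref{FPSpassage}.

Suppose now that $(\widehat\phi_n,f)\to(\Phi,f)$ in probability for all $f\in C_c^\infty(D)$. By \eqref{var}, this extends to all $f\in L^2(D)$. The sequence $(P_n,P)$ is tight, and in any subsequential limit in law the two fields coincide. Each of the two sets is the image of its field under $\mathbf A^u$, so the sets coincide as well. Hence the distance between $P_n$ and $P$ tends to $0$ in probability.
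\end{proof}

\end{document}
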